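\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fin}{$\blacksquare$\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Generic singularities of dead cores in an indefinite sublinear Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
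Let $u_q$ be the largest nonnegative solution of $-\Delta u=a(x)u^q$ in a smooth bounded domain of $\R^N$, under Neumann conditions, where $a$ changes sign, has negative integral and does not vanish on the boundary. For $2\le N\le4$ and a generic smooth weight $a$, we classify the interior singularities of the dead core $\{u_q=0\}$ along the \textit{whole} branch $0<q<1$. They are isolated in $(q,x)$, their blow-up is always a multiple of $|x_N|^{2/(1-q)}$, and at each of them the dead core goes through a transition modelled on a nondegenerate quadratic form. All other singularities, including the radial one, are removed for all $q$ at once by an arbitrarily small perturbation of $a$. If $a>0$ on the boundary, it follows that positivity is generically lost at a single point, and that the dead core is born as a thin lens. For $N\ge5$ the classification holds when $q\le1/3$. The proof combines an index bound for singular cones, an expansion at flat points and a transversality argument.
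\end{abstract}

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$, with outward normal $\nu$, and an exponent $0<q<1$, we study how positivity fails for the problem
\[
\left\{\begin{array}{lll}-\Delta u=a(x)u^q&\mathrm{in}&\Omega,\\ \frac{\partial u}{\partial\nu}=0&\mathrm{on}&\partial\Omega.\end{array}\right.\leqno{(P_{a,q})}
\]
We denote by $\cW$ the open set of weights $a\in\mathcal C^\infty(\overline\Omega)$ that satisfy
\[
a^+\not\equiv0\quad\text{and}\quad\int_\Omega a<0,\leqno{(H_0)}
\]
\[
a\ne0\text{ on }\partial\Omega\quad\text{and}\quad\nabla a\neq0\text{ on }\{a=0\}.\leqno{(H_1)}
\]
The last requirement is generic by Sard's theorem. For $a\in\cW$ the problem has a largest nonnegative solution $u_q=u_{a,q}$, and no other nonnegative solution is positive throughout $\{a>0\}$ (see Lemma \ref{basic}). Its \textit{dead core} is $Z_q:=\{u_q=0\}$. We set $\mathcal I:=\{q\in(0,1):u_q>0\text{ on }\overline\Omega\}$.

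The study of $(P_{a,q})$ goes back to Bandle, Pozio and Tesei \cite{BPT}. Positivity was investigated in \cite{KRU1,KRU2}; see also the survey \cite{KRU3}. We start from the following part of \cite[Theorems 1.8 and 1.10]{KRU2}.

\setcounter{theorem}{-1}
\begin{theorem}[Kaufmann-Ramos Quoirin-Umezu]\label{t0}
Assume $(H_0)$.
\begin{enumerate}
\item $\mathcal I$ is an interval with endpoints $q_i\in[0,1)$ and $1$.
\item For fixed $q$, the dead core has nonempty interior if $a=b_1-\delta b_2$, where $b_1,b_2\ge0$ are continuous and nontrivial with disjoint supports, and $\delta$ is large.
\end{enumerate}
\end{theorem}

Thus, as $q$ decreases, a dead core may appear, grow and change its topology. Our aim is to determine how this happens. The question concerns the singular points of $\partial Z_q$, which we now recall. Put
\[
\beta:=\frac2{1-q},\qquad\kappa:=\beta-1>1,\qquad\gamma:=\kappa(\kappa-1),\qquad w:=\sqrt{\beta\kappa}\;u_q^{1/\beta}.
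\]
If $x_0\in\Omega\cap\partial Z_q$ then $a(x_0)<0$, and the limits as $r\to0$ of
\[
w_{x_0,r}(x):=\frac{w(x_0+rx)}{r\sqrt{|a(x_0)|}}
\]
are called \textit{blow-ups}. They are nonzero and homogeneous of degree one \cite{We}. By Bonorino \cite{Bo} (see also \cite[Section 1.1]{CKL}), each blow-up $W$ is, after a rotation, of one of two kinds. Either $W=x_N^+$, or $W$ depends only on $(x_1,\dots,x_k)$ and vanishes only where these variables do. In the first case $x_0$ is \textit{regular}, and $\partial Z_q$ is a $\mathcal C^{1,\alpha}$ hypersurface near $x_0$ \cite{AP,DJS}. In the second case $x_0$ is \textit{singular}, and $W$ is a \textit{cone of rank} $k$.

Singular cones are plentiful. In the plane their number tends to infinity as $q\to1$ \cite{BBLT}, and for $N\ge3$ there is no classification. Carducci and Tortone \cite{CT} constructed many nonradial cones, and proved that blow-ups are unique when $N\le4$ or $q<1/2$. Choi, Kim and Lee \cite{CKL} then obtained the next term of the expansion. These two papers treat constant weights. They do not decide which singularities a typical branch of solutions meets.

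We write $x=(y,z)\in\R^{N-1}\times\R$, and call a singular point \textit{flat} if it has a blow-up of rank one, that is, $W=|z|$ after a rotation. At such a point the limit
\begin{equation}\label{eta}
\eta(x):=\lim_{r\to0}\frac{w_{x_0,r}(x)-|z|}{r},\qquad z\ne0,
\end{equation}
exists and is a quadratic form on each side of $\{z=0\}$ (Proposition \ref{flat}). Let $Q_\pm(y):=\eta(y,0^\pm)$. We say that $x_0$ is a \textit{Morse point} if it is flat and $Q:=Q_++Q_-$ is nondegenerate. Finally, set
\[
I_N:=(0,1)\ \text{ if }N\le4,\qquad I_N:=(0,1/3]\ \text{ if }N\ge5.
\]
Our main result is the following.

\begin{theorem}\label{t1}
There is a residual, and hence dense, set $\mathcal G\subset\cW$ such that for every $a\in\mathcal G$:
\begin{enumerate}
\item For every $q\in I_N$, the solution $u_q$ has at most one singular point in $\Omega$, and such a point is a Morse point.
\item The pairs $(q,x)$ with $x$ singular for $u_q$ have no accumulation point in $I_N\times\Omega$.
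\end{enumerate}
In particular, if $a>0$ on $\partial\Omega$, then $\partial Z_q$ is regular for all but finitely many $q$ in each compact subset of $I_N$.
\end{theorem}

The next theorem describes the transition at these points, with no restriction on $N$ or $q$. We say that sets $\Lambda^j$ \textit{converge} to $\{f(y)\le\zeta\le g(y)\}$ if this set contains all their limit points, and each compact subset of $\{f(y)<\zeta<g(y)\}$ lies in $\Lambda^j$ for large $j$.

\begin{theorem}\label{t2}
Let $a\in\cW$, $q_0\in(0,1)$, and let $x_0$ be a flat point of $u_{q_0}$. There are $\omega_+,\omega_->0$ such that:
\begin{enumerate}
\item If $r_j\to0^+$ and $(q_j-q_0)/r_j^2\to t\in\R$, then $\{(y,\zeta):x_0+(r_jy,r_j^2\zeta)\in Z_{q_j}\}$ converges to
\[
\Lambda_t:=\{(y,\zeta):Q_-(y)+\omega_-t\le\zeta\le-Q_+(y)-\omega_+t\}.
\]
\item If $x_0$ is a Morse point, then $(q_0,x_0)$ is isolated among the singular pairs.
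\end{enumerate}
\end{theorem}

So the dead core looks like a thin sheet over the set $\{Q\le(\omega_++\omega_-)(q_0-q)\}$. For $N=3$ there are three models as $q$ decreases: a lens appears, two edges of the sheet join, or a hole in the sheet closes. The first model governs the loss of positivity.

\begin{corollary}\label{cor}
Let $N\le4$ and $a\in\mathcal G$, with $a>0$ on $\partial\Omega$ and $q_i>0$. Then $u_{q_i}$ vanishes at exactly one point, which is a Morse point with $Q$ positive definite. As $q\to q_i^-$, the set $Z_q$ stays within distance $O(q_i-q)$ of a fixed hyperplane, and
\[
\operatorname{diam}Z_q\sim A_1(q_i-q)^{1/2},\qquad|Z_q|\sim A_2(q_i-q)^{(N+1)/2}
\]
for some $A_1,A_2>0$.
\end{corollary}

Theorem \ref{t1} rests on an instability result that does not require the cones to be classified. The linearized equation at a cone $W$ is
\begin{equation}\label{jac}
\Delta\phi=\gamma W^{-2}\phi\quad\text{in }\{W>0\}.
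\end{equation}
Its homogeneous solutions of degree less than $\beta$ are the perturbations that grow under blow-up.

\begin{theorem}\label{t3}
Let $W$ be a cone of rank $k\ge2$, and assume that $k\le4$ or $q\le1/3$. Then \eqref{jac} has $N+2$ linearly independent homogeneous solutions of degree less than $\beta$, all of which are $O(W^{\kappa-1})$ in $B_1$.
\end{theorem}

Varying $q$ and moving the singular point supplies only $N+1$ parameters, which is one too few to cancel these modes.

\begin{remark}\strut
\begin{enumerate}
\item Morse points cannot be perturbed away. By Theorem \ref{t0}, Lemma \ref{basic} and \eqref{nd}, the conditions $q_i>0$ and $a|_{\partial\Omega}>0$ hold on a nonempty open subset of $\cW$. By contrast, a dead core born as a small ball, as may happen for radial weights, is not generic.
\item For the obstacle problem ($q=0$), Schaeffer's conjecture asserts that a generic \textit{single} solution has no singular points. It was proved in \cite{Mo} for $N=2$, in \cite{FRS} for $N\le4$, and in \cite{Ki,Hu} for $N=5,6$; see \cite{FY} for negative $q$. Theorem \ref{t1} also identifies the singularities that remain in a generic \textit{one-parameter family}. Its closest analogue is the theory of generic singularities of mean curvature flow \cite{CM}.
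\item We do not settle the case $N\ge5$, $q>1/3$. The restriction to $I_N$ enters only through Theorem \ref{t3} and Lemma \ref{uniq}.
\end{enumerate}
\end{remark}

Section 2 contains the basic estimates. Theorem \ref{t3} is proved in Section 3, Theorem \ref{t2} in Section 4, and Theorem \ref{t1} and Corollary \ref{cor} in Section 5.

\section{A priori bounds and blow-up analysis}

With $b:=-a$, the function $w$ solves
\[
\Delta w^\beta=\beta\kappa\,b\,w^{\kappa-1}.\leqno{(E_{b,\kappa})}
\]
Let $v:=w^2$, $c:=(\kappa-1)/2$ and $P:=b-|\nabla w|^2$. In $\{w>0\}$ this equation has the equivalent forms
\[
w\Delta w=\kappa P,\qquad\cF(v):=\Delta v+c\,\frac{|\nabla v|^2}{v}=2\kappa b.
\]
The operator $\cF$ is convex. Its linearization at $v$ is
\begin{equation}\label{L}
\cL\xi:=\Delta\xi+2c\frac{\nabla v\cdot\nabla\xi}{v}-c\frac{|\nabla v|^2}{v^2}\xi=v^{-c}\Big(\Delta-\frac{\gamma b}{v}\Big)(v^c\xi).
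\end{equation}
We shall use two further identities. If $w_i$ solves $(E_{b_i,\kappa})$ for $i=1,2$, then by the mean value theorem $\psi:=(w_1^\beta-w_2^\beta)/\beta$ satisfies
\begin{equation}\label{diff}
\Delta\psi=\gamma b_1\tilde w^{-2}\psi+\kappa(b_1-b_2)w_2^{\kappa-1},
\end{equation}
with $\tilde w$ between $w_1$ and $w_2$; the first term on the right is zero where $\psi=0$. Also, if $w^2\in\mathcal C^{1,1}$ and $w$ solves $(E_{b,\kappa'})$, then $w$ solves $(E_{\tilde b,\kappa})$ with
\begin{equation}\label{exp}
\tilde b:=b+(\kappa'/\kappa-1)P\chi_{\{w>0\}}.
\end{equation}

Unless stated otherwise, constants are uniform for $(a,q)$ near a given point of $\cW\times(0,1)$ and, in local statements, for $x$ near a given interior zero.

\begin{lemma}\label{basic}
$(P_{a,q})$ has a largest nonnegative solution. It is positive on $\{a\ge0\}$, and it is the only nonnegative solution that is positive on $\{a>0\}$. Moreover:
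\begin{enumerate}
\item $|\nabla w|+|D^2v|\le C$ a.e.\ in $\Omega$.
\item $|v_{a,q}-v_{a',q'}|\le C(\|a-a'\|_\infty+|q-q'|)$.
\item $v_{a,q}/\kappa$ is nondecreasing in $q$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} We begin with a comparison principle. Let $h>0$ on $\overline\Omega$ and $v'\ge0$ satisfy the Neumann condition and be locally $\mathcal C^{1,1}$ where positive. If $\cF(h)<\cF(v')$ a.e.\ in $\{v'>h\}$, then $v'\le h$. Indeed, in that set
\[
\Delta(v'-h)+c\,h^{-1}\nabla(v'+h)\cdot\nabla(v'-h)>0,
\]
so the strong maximum principle and Hopf's lemma exclude a positive maximum.

Let $\bar b>0$ be the mean of $b$, and let $\varphi$ solve $\Delta\varphi=2\kappa(b-\bar b)$ with the Neumann condition. For large $M$, the function $\bar v:=M+\varphi$ satisfies $\cF(\bar v)\le2\kappa b-\eps_0$ for some $\eps_0>0$, and this persists for nearby $(a,q)$. Thus $v\le\bar v$ for every nonnegative solution, and the sub-supersolution method gives a largest one. It is positive in $\{a>0\}\cap\Omega$, because small multiples of first Dirichlet eigenfunctions of balls in this set are subsolutions. Hopf's lemma and $(H_1)$ give positivity on $\{a\ge0\}$.

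For any nonnegative solution $u$, put $m(r):=\sup_{B_r(x)\cap\Omega}u$. Harnack's inequality, which holds up to the Neumann boundary, gives
\[
m(r)\le C\big(u(x)+r^2m(2r)^q\big)\le C\big(u(x)+r^\beta\big)+2^{-\beta-1}m(2r).
\]
By iteration, $m(r)\le C(u(x)+r^\beta)$. Gradient and Schauder estimates at the scale $u(x)^{1/\beta}$ yield (i).

Now let $v$ come from a solution that is positive on $\{a>0\}$. Since $b\ge0$ on $\{v=0\}$, convexity shows that $h_t:=(1-t)v+t\bar v$ satisfies $\cF(h_t)\le2\kappa b-t\eps_0$ a.e.\ for $0<t<1$. Comparing other solutions with $h_t$ and letting $t\to0$ proves uniqueness. By (i), $v':=v_{a',q'}$ satisfies $\cF(v')\ge2\kappa b-Cd$ in $\{v'>0\}$, where $d:=\|a-a'\|_\infty+|q-q'|$. The choice $t=2Cd/\eps_0$ proves (ii). If $a'=a$ and $q'<q$, then $\cF(\kappa v'/\kappa')\ge2\kappa b$ in $\{v'>0\}$, and (iii) follows. \fin

\begin{lemma}\label{lin}
Let $v=v_{a,q}$.
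\begin{enumerate}
\item If $\xi$ is bounded and $\mathcal C^2$ in $\{v>0\}$, satisfies the Neumann condition, and $|\cL\xi|\le\delta v^{-c-1}$, then $v^c|\xi|\le C\delta$.
\item Let $(a_j,q_j)$ and $(a_j',q_j')$ tend to $(a,q)$. Suppose that $(a_j-a_j')/d_j\to\dot a$ in $\mathcal C^\infty(\overline\Omega)$ and $(\kappa_j-\kappa_j')/d_j\to\dot\kappa$. Then, for any sequence $\beta_j\to\beta$,
\[
\frac{w_j^{\beta_j}-(w_j')^{\beta_j}}{\beta_jd_j}\to\frac12v^c\xi\quad\text{uniformly on }\overline\Omega,
\]
where $\xi$ is the unique bounded solution of $\cL\xi=-2\kappa\dot a+2\dot\kappa P$ in $\{v>0\}$ with the Neumann condition.
\end{enumerate}
\end{lemma}

\textbf{Proof.} By convexity $\cL(\bar v-v)\le-\eps_0$, and by \eqref{L} we have $\cL v^{-c}=-\gamma bv^{-c-1}$. Since $b\ge C^{-1}$ where $v$ is small, the positive function $h:=v^{-c}+K(\bar v-v)$ satisfies $\cL h\le-C^{-1}v^{-c-1}$ for large $K$. The quotient $\xi/h$ tends to zero at $\{v=0\}$, so the maximum principle gives $|\xi|\le C\delta h$. This proves (i), and also the uniqueness in (ii).

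By Lemma \ref{basic} (ii), the functions $(v_j-v_j')/d_j$ are uniformly bounded. By elliptic estimates and uniqueness, they converge to $\xi$ locally uniformly in $\{v>0\}$. The mean value theorem completes the proof, since $c>0$. \fin

Near an interior zero we have the usual nondegeneracy property:
\begin{equation}\label{nd}
w(x_1)>0\quad\Longrightarrow\quad\sup_{B_r(x_1)}w\ge r/C\quad\text{for }0<r\le1/C.
\end{equation}
Indeed, at a positive interior maximum of $v-\eps|x-x_1|^2$ we would have $\cF(v)\le(2N+4c)\eps$, which is false for small $\eps$.

The next lemma quantifies the convexity of blow-ups (cf.\ \cite{Bo,WY}). Its second part follows an argument of Caffarelli \cite{Ca}.

\begin{lemma}\label{semi}
There are $\alpha\in(0,1)$ and $K>0$ such that, near an interior zero:
\begin{enumerate}
\item $D^2v\ge-Cw^{2\alpha}$ a.e.
\item If $w(x_0)=0$, $r$ is small, and $Z_q\cap B_r(x_0)$ contains a ball of radius $\rho\ge Kr^{1+\alpha}$, then $Z_q\cap B_{2^{-j}r}(x_0)$ contains a ball of radius $2^{-j-1}\rho$ for every $j\ge0$. In particular, $x_0$ is not singular.
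\end{enumerate}
\end{lemma}

\textbf{Proof.} (i) Let $\xi:=-\partial_{ee}v$, where $|e|=1$. Differentiating $\cF(v)=2\kappa b$ twice and using convexity, we get $\cL\xi\ge-C$ in $\{v>0\}$. If $w(x)=\rho>0$, then $\rho/2\le w\le2\rho$ on a ball $B:=B_{\rho/C}(x)$. After rescaling $B$ to unit size, the coefficients of $\cL$ are bounded in $\mathcal C^1$, and the coefficient of order zero is nonpositive. That coefficient cannot tend uniformly to zero along a sequence of such balls, since positive constants do not solve the equation.

By compactness and the strong maximum principle, the solution of $\cL h=0$ in $B$ with boundary value $1$ therefore satisfies $h(x)\le\vartheta$, for a uniform $\vartheta<1$. Hence $\xi^+(x)\le\vartheta\sup_B\xi^++C\rho^2$. We iterate this $j$ times, with $2^j\simeq\rho^{-1/2}$. All the points involved lie within distance $C\rho^{1/2}$ of $x$, so $\xi^+(x)\le C\vartheta^j+C\rho\le C\rho^{2\alpha}$.

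(ii) Let $B_\rho(x_1)$ be the given ball. By (i), $v\le Cr^{2+2\alpha}$ on $B_{\rho/2}((x_0+x_1)/2)$. By \eqref{nd}, $v$ vanishes on the concentric ball of radius $\rho/2-Cr^{1+\alpha}$. Repeating this step, we get radii $\rho_j$ with $2^j\rho_j\ge\rho-Cr^{1+\alpha}\sum_i2^{-i\alpha}\ge\rho/2$. \fin

By (i), the square of a blow-up is convex, and by homogeneity so is the blow-up itself. By \eqref{nd}, a ball contained in the dead core persists, with a slightly smaller radius, under small uniform perturbations of the solution. Together with (ii), this shows that no point is both regular and singular, and that
\begin{equation}\label{closed}
\text{the singular triples }(a,q,x)\text{ form a closed subset of }\cW\times(0,1)\times\Omega.
\end{equation}

\begin{lemma}\label{uniq}
If $q\in I_N$, the blow-up at a singular point is unique.
\end{lemma}

\textbf{Proof.} For constant weights this is \cite[Corollary 1.2]{CT}. We check that a smooth weight contributes only lower order terms. Let $U_r$ be the multiple of $w_{x_0,r}^\beta$ that solves $\Delta U=\frac{1+q}2b_rU^q$, where $b_r:=b(x_0+r\,\cdot)/b(x_0)=1+O(r)$. Let $U_0$ be a limit of $U_r$ along some sequence, and set
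\[
\cE(U):=\int_{B_1}\big(|\nabla U|^2+U^{1+q}\big)-\beta\int_{\partial B_1}U^2-\cE_0,
\]
with $\cE_0$ chosen so that $\cE(U_0)=0$. When $N\le4$ or $q<1/2$, the epiperimetric inequality \cite[Theorem 1.7]{CT} applies to every singular cone (see the discussion preceding \cite[Corollary 1.2]{CT}). It provides $\eps>0$ and $\sigma\in[0,1)$ with the following property. If $\hat U\ge0$ is $\beta$-homogeneous and close to $U_0$ in $\mathcal C^1(\partial B_1)$, then some $h\ge0$ with the same trace satisfies $\cE(h)\le(1-\eps|\cE(\hat U)|^\sigma)\cE(\hat U)$.

Let $\hat U_r$ be the $\beta$-homogeneous extension of $U_r|_{\partial B_1}$, and let $D(r):=\int_{\partial B_1}|r\partial_rU_r|^2$. Weiss's computation gives
\[
r\frac{d}{dr}\cE(U_r)=2D(r)+O(r)=(N+2\beta-2)\big(\cE(\hat U_r)-\cE(U_r)\big)+D(r).
\]
Since $U_r$ minimizes the convex energy with weight $b_r$, it minimizes $\cE$ for its boundary values up to $O(r)$. Hence, for large $K$, the function $e(r):=\cE(U_r)+Kr$ is positive, increasing, and tends to $0$ with $r$. It satisfies $re'\ge D$ and, while $U_r$ is close to $U_0$, also $re'\ge C^{-1}e^{1+\sigma}$. On any such interval $[r',r]$,
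\[
\|U_r-U_{r'}\|_{L^2(\partial B_1)}\le\int_{r'}^r\sqrt{\rho e'(\rho)}\,\frac{d\rho}\rho\le Ce(r)^{(1-\sigma)/2}.
\]
The traces are bounded in $\mathcal C^{1,1}$. So $U_r$ never leaves a given small $\mathcal C^1$ neighborhood of $U_0$ once it is close enough to $U_0$ with $r$ small. Thus $U_r\to U_0$. \fin

\section{Proof of Theorem \ref{t3}}

In this section $w$ denotes $W$ as a function on $\R^k$, $n:=k-1$, and integrals are taken over $S:=\mathbb S^{n}$. The function $w$ is convex, and it is positive and analytic away from the origin. Hence $P=1-|\nabla w|^2=w\Delta w/\kappa\ge0$, and $w\le1$ on $S$. Put
\[
V:=\gamma w^{-2},\quad H:=-\Delta_S+V,\quad\lambda_*:=\kappa(\kappa+n-1),\quad\lambda:=(\kappa+1)(\kappa+n).
\]
Eigenfunctions of $H$ with eigenvalue $\sigma(\sigma+n-1)$ extend to solutions of \eqref{jac} of degree $\sigma>0$. The numbers $\lambda_*$ and $\lambda$ correspond to the degrees $\kappa$ and $\beta$.

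The derivatives $\partial_iw^\beta$ are $k\ge2$ independent solutions of degree $\kappa$. The first eigenvalue is simple, so the positive solution $\phi_0$ has degree $\sigma_0<\kappa$. Also $\sigma_0\ge\kappa-1$, since $w^{\kappa-1}$ is a positive supersolution by \eqref{L}. Together with $x_j\phi_0$, $k<j\le N$, we have found $N+1$ solutions as in the theorem. It therefore suffices to prove that
\begin{equation}\label{gap}
H\text{ has an eigenvalue in }(\lambda_*,\lambda).
\end{equation}
If $w$ is constant on $S$, then $V=\lambda_*-n$. Spherical harmonics of degree two then give the eigenvalue $\lambda_*+n+2<\lambda_*+n+2\kappa=\lambda$. The next two lemmas deal with the other cases.

The first lemma compares eigenvalues under reflections, in the spirit of \cite{PW}. It also uses the idea behind Anderson's inequality \cite{An}.

\begin{lemma}\label{small}
If $\kappa<2+\frac2{n+2}$, then $w$ is constant on $S$.
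\end{lemma}

\textbf{Proof.} The hypothesis says that
\begin{equation}\label{three}
\lambda-\gamma<3(n+2),
\end{equation}
and $3(n+2)$ is the eigenvalue of $-\Delta_S$ on harmonics of degree three.

We first show that $w$ is even. Let $M$ and $h$ be its even and odd parts. The odd part of the equation is $M\Delta h+2\kappa\nabla M\cdot\nabla h+h\Delta M=0$. Thus $M^\kappa h$ lies in the kernel of $H_M-\lambda$, where
\[
H_M:=-\Delta_S+V_M,\qquad V_M:=(\kappa-1)\frac{\Delta M}M+\gamma\frac{|\nabla M|^2}{M^2}\ge\gamma\quad\text{on }S.
\]
The last inequality holds because $M$ is convex and $x\cdot\nabla M=M$. By \eqref{three}, the $(k+1)$-th eigenvalue of $H_M$ on odd functions exceeds $\lambda$. On the other hand, for $|e|=1$ and $\phi:=M^\kappa\,x\cdot e$,
\[
\int\phi\,(\lambda-H_M)\phi=\int M^{2\kappa-1}\Delta M\,(x\cdot e)^2+\int(x\cdot e)\,\partial_eM^{2\kappa}.
\]
The first term on the right is positive. By homogeneity, the second is a positive multiple of $\int_\R tF'(t)\exp(-t^2)\,dt$, where
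\[
F(t):=\int_{e^\perp}M^{2\kappa}(te+y)\exp(-|y|^2)\,dy.
\]
Since $F$ is even and convex, this term is nonnegative. So the first $k$ odd eigenvalues are less than $\lambda$. Hence $\lambda$ is not an odd eigenvalue, and $h=0$.

Let $U:=w^\beta$, and choose coordinates in which the matrix $(\int Ux_ix_j)$ is diagonal. For a reflection $R$, \eqref{diff} shows that $\psi_R:=U-U\circ R$ solves $(-\Delta_S+V_R)\psi_R=\lambda\psi_R$, with $V_R\ge\gamma$. If $R$ preserves the matrix, then $\psi_R$ has no harmonics of degree at most three, so $\psi_R=0$ by \eqref{three}. In particular, $U$ is even in each variable.

Now let $R$ exchange $x_1$ and $x_2$, and suppose that $\psi_R\neq0$. Consider the functions that are even in each variable and odd under $R$. The only harmonic of degree at most three in this class is $x_1^2-x_2^2$. By \eqref{three}, $\psi_R$ is a first eigenfunction in the class. We may thus assume that $U>U\circ R$, and hence $V<V\circ R$, where $x_1>x_2>0$.

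On $\Sigma:=S\cap\{x_1,x_2>0\}$, the functions $\partial_1U$ and $\phi:=\partial_2U$ are positive, by convexity, evenness and the strong maximum principle. Positivity of $\partial_1U$ shows that $\lambda_*$ is the least Rayleigh quotient of $H$ on $\Sigma$ among functions vanishing on $\{x_1=0\}$. The quotient of $\phi$ also equals $\lambda_*$. Define $\tilde\phi$ as $\max(\phi,\phi\circ R)$ for $x_1\ge x_2$, and as $\min(\phi,\phi\circ R)$ for $x_1\le x_2$. Then $\tilde\phi$ vanishes on $\{x_1=0\}$ and has the same $L^2$ norm and Dirichlet integral as $\phi$. Moreover $\int_\Sigma V\tilde\phi^2<\int_\Sigma V\phi^2$, with strict inequality because $\phi\circ R>\phi$ near $\{x_2=0<x_1\}$. This is a contradiction.

Therefore $U$ is invariant under permutations of the variables, and the matrix is scalar. Every reflection then preserves $U$. \fin

For larger $\kappa$ we test with the variations of $w$ induced by the Lorentz boosts of $\R^{k,1}$ acting on its graph. They play the role of the conformal fields in Urbano's index estimate for minimal surfaces \cite{Ur}.

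\begin{lemma}\label{large}
If $n\le3$, $\kappa\ge2+\frac2{n+2}$ and \eqref{gap} fails, then $w$ is constant on $S$.
\end{lemma}

\textbf{Proof.} Note that $\gamma>3\ge n$. On $S$ we write
\[
v=w^2,\quad g:=|\nabla_Sw|^2,\quad s:=D^2w\,\nabla_Sw\cdot\nabla_Sw\ge0,\quad\Psi:=w^\kappa P,
\]
so that $P=1-v-g$. We also set
\[
m:=\lambda-\lambda_*=2\kappa+n,\qquad A:=\kappa(1+v^{-1}),\qquad\theta:=A-m.
\]
Consider the $\beta$-homogeneous vector field $\phi:=w^\kappa(x-w\nabla w)$. From
\[
\Delta w^\kappa=\kappa w^{\kappa-2}(\kappa-1+P),\qquad\Delta w^{\kappa+2}=(\kappa+2)w^\kappa(\kappa+1-P)
\]
we get $(\Delta-V)\phi=\kappa v^{-1}\Psi x+\nabla\Psi$. On $S$ this reads
\[
f:=(\lambda-H)\phi=A\Psi x+\nabla_S\Psi.
\]
Since \eqref{gap} fails, every eigenvalue $\ell$ of $H$ satisfies
\[
\lambda_*\frac{(\lambda-\ell)^2}\ell-m(\lambda-\ell)=\frac{\lambda(\lambda-\ell)(\lambda_*-\ell)}\ell\ge0.
\]
Consequently,
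\begin{equation}\label{spec}
m\int\phi\cdot f\le\lambda_*\int f\cdot H^{-1}f.
\end{equation}

We estimate both sides in terms of $X:=\int w^{2\kappa-2}Pg$. We have $\nabla_SP=-2D^2w\,\nabla_Sw$ and $\nabla_S\Psi=w^\kappa(\Delta w\,I-2D^2w)\nabla_Sw$. Since $0\le D^2w\le\Delta w\,I$,
\begin{equation}\label{grad}
|\nabla_S\Psi|^2\le\kappa^2\Psi^2g/v.
\end{equation}
As $\phi=w^\kappa((P+g)x-w\nabla_Sw)$ on $S$, we also obtain
\begin{equation}\label{left}
\int\phi\cdot f=\int A\Psi^2+\kappa X+2\int w^{2\kappa+1}s\ge\int A\Psi^2+\kappa X.
\end{equation}

Put $t:=m/\lambda_*$. For any $Y\in H^1(S;\R^k)$, the divergence theorem gives
\[
\int f\cdot Y=\int t\Psi\operatorname{div}_SY+\int\big((A-nt)\Psi x+(1+t)\nabla_S\Psi\big)\cdot Y,
\]
and $(\operatorname{div}_SY)^2\le n|\nabla_SY|^2$. Taking $Y=H^{-1}f$, and using the Cauchy-Schwarz inequality and \eqref{grad}, we find
\[
\int f\cdot H^{-1}f\le\int\Psi^2\Big(nt^2+\frac{(A-nt)^2}V+\frac{(1+t)^2\kappa^2}\gamma g\Big).
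\]
Now $V=\lambda_*-n+(\kappa-1)\theta$ and $A-nt=tV+\tau\theta$, where $\tau:=1-t(\kappa-1)=(n-\gamma)/\lambda_*$. Expanding the square yields
\begin{equation}\label{right}
\lambda_*\int f\cdot H^{-1}f\le\int\Psi^2(mA+\theta G+Eg),\qquad E:=\frac{\lambda^2\kappa^2}{\gamma\lambda_*},
\end{equation}
with
\[
G:=m\tau+\lambda_*\tau^2\frac\theta V=-\frac{\gamma-n}{\kappa-1}-G_1v\le0,\qquad G_1:=\frac{(\gamma-n)^2(\kappa+n)}{\gamma\lambda_*}.
\]
On $S$, the equation for $w$ is $\operatorname{div}_S(w^\kappa\nabla_Sw)=w^{\kappa+1}\theta$. We test it with $w^{\kappa-1}P^2G$ and get
\[
\int\Psi^2\theta G=\int\Psi^2g\Big(\frac{\gamma-n}v+\beta G_1\Big)+4\int w^{2\kappa-1}PGs.
\]
The last integral is nonpositive. Combining this with \eqref{spec}, \eqref{left} and \eqref{right}, and using $P\le1$ and $Pv\le1/4$, we arrive at
\[
m\kappa X\le\Big(\gamma-n+\frac{E+\beta G_1}4\Big)X.
\]

Suppose that $X>0$. Since $m\kappa-\gamma+n=\lambda$, it follows that
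\[
4\gamma\lambda_*\le\lambda\kappa^2+(\gamma-n)^2\le\lambda\kappa^2+\gamma^2,
\]
that is, $2\kappa^2-7\kappa+3+n(3\kappa-5)\le0$. This polynomial increases for $\kappa\ge2$, and it is positive at $(n,\kappa)=(1,\frac83)$, $(2,\frac52)$ and $(3,\frac{12}5)$. Hence $X=0$. By analyticity, $P\equiv0$ or $g\equiv0$. The first case is impossible, because $\int\Delta w=n\int w>0$. \fin

If $q\le1/3$ then $\kappa\le2$. So \eqref{gap} holds in all the cases of Theorem \ref{t3}, whose proof is complete. \fin

\section{Proof of Theorem \ref{t2}}

The linearization of $w\Delta w=\kappa P$ at $w=|z|$ is the degenerate operator (cf.\ \cite{DS})
\[
\cM\eta:=|z|\Delta\eta+2\kappa\operatorname{sgn}(z)\,\partial_z\eta,\qquad z\ne0.
\]
No condition links the two sides of $\{z=0\}$. We have
\begin{equation}\label{bar}
\cM|z|^{-1}=-2(\kappa-1)z^{-2},\qquad\cM|z|=2\kappa.
\end{equation}
For a linear function $l=l'\cdot y+l_Nz$, a solution of $\cM\eta=\kappa l$ is
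\[
\eta_l:=|z|\Big(\frac{l'\cdot y}2+\frac{\kappa\,l_Nz}{4\kappa+2}\Big).
\]

\begin{lemma}\label{app}
For $i=1,2$, let $w_i$ solve $(E_{b_i,\kappa})$ in $B_1$, with $|b_i-1|\le\eps$ and $|w_i-|z||\le\eps$, where $\eps>0$ is small. Let $\psi:=(w_1^\beta-w_2^\beta)/\beta$, let $l$ be linear, and suppose that $|\psi|,|b_1-b_2|,|l|\le\delta$ in $B_1$. Then:
\begin{enumerate}
\item $|\psi|\le C\delta(|z|+\eps)^\kappa(1-|x|)^{-\kappa}$.
\item There is a solution of $\cM\eta=\kappa l$ in $B_{3/4}$ with $|\eta|\le C\delta$ and
\[
\big|\psi-|z|^\kappa\eta\big|\le C\eps\delta(|z|+\eps)^{\kappa-1}+C\|b_1-b_2-l\|_\infty|z|^\kappa.
\]
\item If $w_2=|z|$, $b_2=1$ and $\delta$ is small, then $|w_1-|z||\le C\delta$ in $B_{1/2}$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} (i) With $s:=|z|+3\eps$, the potential in \eqref{diff} is at least $\gamma s^{-2}$. Define $\varrho(z)$ by
\[
\varrho^\kappa=s^\kappa+\frac\kappa{\kappa-1}(3\eps)^{2\kappa-1}s^{1-\kappa}.
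\]
Then $\varrho\in\mathcal C^2$, $s\le\varrho\le Cs$, $|\varrho'|\le1$ and $(\varrho^\kappa)''=\gamma s^{-2}\varrho^\kappa$. In particular, $\varrho\varrho''+(\kappa-1)(\varrho')^2\ge\kappa-1$. Let $T:=\varrho+\vartheta(1-|x|^2)$ and $\Phi:=(\varrho/T)^\kappa$. We compute
\[
\Delta\Phi-\frac\gamma{s^2}\Phi=-\frac{\kappa\varrho^{\kappa-1}}{T^{\kappa+1}}\Big(\varrho\Delta T+2\kappa\varrho'\partial_zT-(\kappa+1)\frac\varrho T|\nabla T|^2\Big).
\]
The bracket is at least $\kappa-1-C\vartheta$. For a small fixed $\vartheta>0$, the right-hand side is thus at most $-C^{-1}s^{\kappa-1}$. Since $\Phi=1$ on $\partial B_1$, the maximum principle gives $|\psi|\le C\delta\Phi$.

(ii) In $D:=B_{3/4}\cap\{|z|>2\eps\}$, the function $h:=\psi/|z|^\kappa$ is bounded by $C\delta$. By \eqref{diff},
\[
\cM h=\kappa(b_1-b_2)+O(\eps\delta z^{-2}).
\]
Let $\eta$ solve $\cM\eta=\kappa l$ in $B_{3/4}$, with $|\eta|\le C\delta$ and $\eta=h$ on the spherical part of $\partial D$. Such a function is obtained by solving in $B_{3/4}\cap\{|z|>t\}$ and letting $t\to0$. The barriers \eqref{bar} give $|h-\eta|\le C\eps\delta/|z|+C\|b_1-b_2-l\|_\infty$ in $D$. For $|z|\le2\eps$ we use (i).

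(iii) We have $|w_1-|z||\max(w_1,|z|)^\kappa\le\beta|\psi|$. So the hypotheses involving $\eps$ are automatic here. Set $\eps(\rho):=\delta+\sup_{B_\rho}|w_1-|z||$. Applying (i) in $B_{\rho'}$, for $\frac12\le\rho<\rho'\le1$, we get
\[
\eps(\rho)\le\frac{C\big(\delta+\delta^{1/\beta}\eps(\rho')^{\kappa/\beta}\big)}{(\rho'-\rho)^\kappa}\le\frac{\eps(\rho')}2+\frac{C\delta}{(\rho'-\rho)^{\kappa\beta}}.
\]
The standard absorption lemma gives $\eps(1/2)\le C\delta$. \fin

We call $\phi=|z|^\kappa\eta$ a \textit{model field} if $\eta$ is bounded and $\cM\eta=0$. For a model field in $B_1$, the barrier $\Phi$ with $\eps\to0$ gives $|\eta|\le C\sup|\phi|$ in $B_{3/4}$. Bernstein's method then bounds all $y$-derivatives of $\eta$ in $B_{1/2}$. To apply it, one mollifies in $y$, uses a radial cutoff, and disregards $\{z=0\}$ by means of the barrier $|z|^{-1}$. Finally, $\partial_z\eta=-z^{-2\kappa}\int_0^zt^{2\kappa}\Delta_y\eta\,dt$ for $z>0$, and similarly for $z<0$.

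Hence, for $j=0,1,2$, the one-sided Taylor polynomials of $\eta$ of degree $j$ define a model field $\phi_j$ such that
\[
|\phi-\phi_j|\le C|x|^{\kappa+j+1}\sup_{B_1}|\phi|\quad\text{in }B_{1/2}.
\]
Campanato's iteration now gives the following statement.

\medskip
\noindent$(*)$ \textit{Let $j\in\{0,1,2\}$, $j<\sigma<j+1$ and $0\le\rho_1<\rho_0$. Suppose that for each $\rho\in(\rho_1,\rho_0]$ a function $\psi$ is within $K\rho^{\kappa+\sigma}$ of a model field in $B_{\rho/4}$. Then there is a model field $\phi=|z|^\kappa\pi_\pm$, with $\pi_\pm$ polynomials of degree at most $j$, such that for these $\rho$}
\[
\sup_{B_\rho}|\psi-\phi|\le C\Big(K+\rho_0^{-\kappa-\sigma}\sup_{B_{\rho_0}}|\psi|\Big)\rho^{\kappa+\sigma}.
\]

We next recover the dead core from the linearized problem.

\begin{lemma}\label{core}
Let $w_j$ be rescalings of solutions near an interior zero, at scales tending to $0$, which solve $(E_{b_j,\kappa_j})$ in $B_1$ with $\kappa_j\to\kappa$. Suppose that $|w_j-|z||\le C\eps_j\to0$ and that $(b_j-1)/\eps_j$ tends uniformly to a linear function $l$. Then, along a subsequence, there is a bounded solution of $\cM\eta=\kappa l$ such that
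\begin{equation}\label{prof}
\big|w_j-|z|-\eps_j\eta\big|\le\frac{C\eps_j^2}{|z|+\eps_j}+o(\eps_j)\quad\text{in }B_{1/2}.
\end{equation}
Over $\{|y|<1/2\}$, the sets $\{(y,\zeta):w_j(y,\eps_j\zeta)=0\}$ converge to $\{\eta_-\le\zeta\le-\eta_+\}$, where $\eta_\pm(y):=\eta(y,0^\pm)$.
\end{lemma}

\textbf{Proof.} Estimate \eqref{prof} follows from Lemma \ref{app} (ii) with $w_2=|z|$, and from the equicontinuity of bounded solutions on each side of $\{z=0\}$.

Let $y_j\to y_0$, and let $h$ be a limit of $\eps_j^{-1}w_j(y_j+\eps_jy,\eps_j\zeta)$. It is an entire solution of $(E_{1,\kappa})$. By \eqref{prof}, $h-|\zeta|$ is bounded and tends to $\eta_\pm(y_0)$ as $\zeta\to\pm\infty$. By Lemma \ref{semi} (i), $h^2$ is convex. Hence $h$ does not depend on $y$, and $h^{2\kappa}(1-(h')^2)$ is constant.

If $h$ has a zero, this constant is $0$, and $h$ is the distance to the interval $[\eta_-(y_0),-\eta_+(y_0)]$. Otherwise $h$ has a minimum $h_0>0$ at some $\zeta_0$, and
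\[
(h')^2=1-(h_0/h)^{2\kappa}>1-(h_0/h)^2\quad\text{for }\zeta\neq\zeta_0.
\]
Then $(h^2-h_0^2)^{1/2}-|\zeta-\zeta_0|$ increases strictly with $|\zeta-\zeta_0|$, so $\eta_+(y_0)+\eta_-(y_0)>0$. This alternative and \eqref{nd} give the convergence of the zero sets. \fin

For constant weights, the polynomial rate at flat points is due to \cite{CT}, and the second order expansion to \cite{CKL}. We need a version that allows variable weights and is uniform in $(a,q,x_0)$, and we give a different proof.

\begin{proposition}\label{flat}
There is $\eps_1>0$ with the following property. Let $x_0$ be singular, and suppose that $|w_{x_0,r_0}-|x\cdot e||\le\eps_1$ in $B_1$ for some $r_0\le\eps_1$ and some unit vector $e$. Then, after a rotation,
\begin{equation}\label{second}
\big|w_{x_0,r}-|z|-r\eta\big|\le Cr^{3/2}+\frac{Cr^2}{|z|+r}\quad\text{in }B_1,\quad0<r\le r_0,
\end{equation}
where $C$ may depend on $r_0$. Here, for $\pm z>0$,
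\begin{equation}\label{form}
\eta=\eta_l+Q_\pm(y)-\frac{\Delta Q_\pm}{4\kappa+2}z^2,\qquad l(x):=\frac{\nabla b(x_0)\cdot x}{b(x_0)},
\end{equation}
and $Q_\pm$ are quadratic forms.
\end{proposition}

\textbf{Proof.} With $\alpha$ as in Lemma \ref{semi}, set
\[
\eps(r):=r^{\alpha/2}+\min_{|e|=1}\sup_{B_1}\big|w_{x_0,r}^\beta-|x\cdot e|^\beta\big|.
\]
We claim that $\eps(\vartheta r)\le\eps(r)/2$ whenever $\eps(r)$ is small, for a fixed small $\vartheta$. If not, take counterexamples with $\eps_j:=\eps(r_j)\to0$, rotated so that the minimum is attained at $e_N$. By Lemma \ref{app} (iii), Lemma \ref{core} applies in a smaller ball, with $l=0$.

If $\eta_++\eta_-$ were negative somewhere, the rescaled dead cores would contain balls of radius comparable to $\eps_j\gg r_j^\alpha$. This contradicts Lemma \ref{semi} (ii), so $\eta_++\eta_-\ge0$. Since the origin is a zero, we also have $\eta_\pm(0)\le0$. Therefore $\eta_\pm(0)=0$ and $\nabla\eta_+(0)=-\nabla\eta_-(0)=:p$. It follows that
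\[
|z|^\kappa\eta=|z|^\kappa\operatorname{sgn}(z)\,p\cdot y+O(|x|^{\beta+1}).
\]
The first term is removed by taking $e$ parallel to $(\eps_jp,1)$. Thus $\eps(\vartheta r_j)\le(C\vartheta+\vartheta^{\alpha/2}+o(1))\eps_j$, which proves the claim.

By iteration, the minimizing directions converge, say to $e_N$. Normalize $x_0=0$ and $b(0)=1$. Then $\psi:=(w^\beta-|z|^\beta)/\beta$ is $O(|x|^{\beta+\mu})$ for some $\mu>0$, which we may take of the form $2^{-i}\cdot3/4$ with $i\ge0$. By Lemma \ref{app} (iii) and (ii), $\psi-|z|^\kappa\eta_l$ is within $C\rho^{\beta+2\mu}$ of a model field in $B_{\rho/4}$. We apply $(*)$ with $\sigma=1+2\mu$. The terms of $\pi_\pm$ of degree at most one vanish, because $\psi=o(|x|^\beta)$. So we may double $\mu$ until $\mu=3/4$. One more application gives
\[
\psi=|z|^\kappa\eta+O(|x|^{\beta+3/2}),
\]
with $\eta$ as in \eqref{form}.

Lemma \ref{app} now provides a solution of $\cM\tilde\eta=\kappa rl$ with $|w_{0,r}-|z|-\tilde\eta|\le Cr^2/(|z|+r)$ in $B_2$, for small $r$. The model field $|z|^\kappa(\tilde\eta-r\eta)$ is $O(r^{3/2})$. Hence so is $\tilde\eta-r\eta$ in $B_1$, and \eqref{second} follows. \fin

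\begin{remark}\label{unif}
The closeness hypothesis of Proposition \ref{flat} is stable. Thus all singular triples near a flat one are flat, and they satisfy \eqref{second} with the same constants. Their normal direction and their forms $Q_\pm$ therefore vary continuously. Moreover, interior gradient estimates on balls of radius $|z|/2$, together with Lemma \ref{basic} (i), show that the function $P$ associated with $w_{x_0,r}$ satisfies
\begin{equation}\label{P}
|P|\le Cr/(|z|+r)\quad\text{in }B_1\cap\{w_{x_0,r}>0\}.
\end{equation}
\end{remark}

\textbf{Proof of Theorem \ref{t2} (i):} Normalize $x_0=0$ and $b(0)=1$, and let $w$, $\beta$, $\kappa$ correspond to $q_0$. Let $w^\tau$ correspond to $q_0+\tau$. By \eqref{exp}, it solves $(E_{b+O(\tau),\kappa})$. By Lemma \ref{lin},
\[
\psi^\tau:=\frac{(w^\tau)^\beta-w^\beta}{\beta\tau}\to\psi^0:=\frac12v^c\xi\quad\text{uniformly},\qquad\cL\xi=2\dot\kappa P,\quad\dot\kappa:=\frac{d\kappa}{dq}>0.
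\]
We claim that there are $\rho_0>0$ and bounded numbers $\omega^\tau_\pm$ such that, for small $\tau\neq0$,
\begin{equation}\label{speed}
\sup_{B_\rho}\big|\psi^\tau-\omega^\tau_\pm|z|^\kappa\big|\le C\rho^{\kappa+1/2},\qquad|\tau|^{1/2}\le\rho\le\rho_0.
\end{equation}

Let $K_0:=\rho_0^{-\kappa}\sup_\tau\|\psi^\tau\|_\infty$. Suppose that $\sup_{B_\rho}|\psi^\tau|\le K\rho^\kappa$ for $\rho_1\le\rho\le\rho_0$, where $\rho_1\ge|\tau|^{1/2}$ and $1\le K\le|\tau|^{-1/4}$. By \eqref{second} and Lemma \ref{app} (iii), the rescalings of $w$ and $w^\tau$ at such a scale $\rho$ differ from $|z|$ in $B_{1/2}$ by at most $C(\rho+K|\tau|/\rho)\le C\rho^{1/2}$. By Lemma \ref{app} (ii), $\psi^\tau$ is then within $CK\rho^{\kappa+1/2}$ of a model field in $B_{\rho/4}$. Now $(*)$, with $j=0$, gives \eqref{speed} on $[\rho_1,\rho_0]$. It also gives
\[
\sup_{B_\rho}|\psi^\tau|\le C\big(K_0+K\rho_0^{1/2}\big)\rho^\kappa\le\tfrac12K\rho^\kappa,
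\]
if we first fix $\rho_0$ small and then $K$ large. By continuity we can decrease $\rho_1$ to $|\tau|^{1/2}$. This proves the claim.

It follows that $\omega_\pm^\tau\to\omega_\pm$, where $\psi^0=\omega_\pm|z|^\kappa+O(|x|^{\kappa+1/2})$. Let us show that $\omega_\pm>0$. By Lemma \ref{basic} (iii), $\hat\xi:=\xi-\dot\kappa v/\kappa$ is nonnegative. Since $\cL v=2\kappa b$, we have $\cL\hat\xi=-2\dot\kappa|\nabla w|^2$. Given $\delta>0$, the function $v^c\hat\xi$ is therefore a positive supersolution of $\Delta\phi=(\gamma+\delta)z^{-2}\phi$ in the cone $\{z>\delta|x|\}$, near the origin. Consider the positive homogeneous solution of this equation that vanishes on the boundary of the cone. By the Rayleigh formula, its degree tends to $\kappa$ as $\delta\to0$. Comparison gives $\psi^0(0,z)\ge C^{-1}z^{\kappa+1/4}$ for small $z>0$. Thus $\omega_+>0$, and likewise $\omega_->0$.

Finally, let $\tau_j:=q_j-q_0$ and $w_j(x):=w^{\tau_j}(r_jx)/r_j$. By \eqref{second} and \eqref{speed},
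\[
\frac{w_j^\beta-|z|^\beta}{\beta r_j}\to|z|^\kappa(\eta+\omega_\pm t)\quad\text{locally uniformly}.
\]
By Lemma \ref{app} (iii),
\begin{equation}\label{lim}
|w_j-|z||\le Cr_j\ \text{ on bounded sets},\qquad\frac{w_j-|z|}{r_j}\to\eta+\omega_\pm t\ \text{ for }\pm z>0.
\end{equation}
Lemma \ref{core}, applied on arbitrarily large balls, concludes the proof. \fin

\textbf{Proof of Theorem \ref{t2} (ii):} Suppose that $(q_j,x_j)\neq(q_0,0)$ are singular pairs tending to $(q_0,0)$. We use part (i) with $r_j:=|x_j|+|q_j-q_0|^{1/2}$. Along a subsequence, $\tilde x_j:=x_j/r_j\to(y_*,0)$, and $|y_*|+|t|^{1/2}=1$. By Remark \ref{unif}, there are vectors $p_j\to e_N$ such that
\begin{equation}\label{near}
\big|w_j(x)-|p_j\cdot(x-\tilde x_j)|\big|\le Cr_j|x-\tilde x_j|^2.
\end{equation}
For fixed $y$ and $z>0$, add \eqref{near} at the points $(y,\pm z)$ and subtract it at the points $(y_*,\pm z)$. The linear terms cancel for large $j$. We divide by $r_j$, use \eqref{lim}, and then let $z\to0$. This gives $|Q(y)-Q(y_*)|\le C|y-y_*|^2$. Since $Q$ is nondegenerate, $y_*=0$, and so $t=\pm1$.

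If $t=1$, then $\Lambda_t$ has no point over $y=0$, although $\tilde x_j$ is a zero. If $t=-1$, the zero set of $w_j$ contains a segment of length comparable to $r_j$ on the vertical line through $\tilde x_j$. This contradicts \eqref{near}. \fin

\section{Proof of Theorem \ref{t1} and its corollary}

Let $W$ be a singular cone for an exponent $q_0$, and write $\|\psi\|_\rho^2:=|B_\rho|^{-1}\int_{B_\rho}\psi^2$. By a \textit{Jacobi field} we mean a solution $\phi\in H^1_{\rm loc}$ of \eqref{jac} with $\phi/W\in L^2_{\rm loc}$. Since $W$ is comparable to the distance to $\{W=0\}$, functions vanishing near that set are dense in this energy space. We may therefore expand a Jacobi field in the eigenfunctions of $-\Delta_S+\gamma W^{-2}$ on $\mathbb S^{N-1}$. This gives
\begin{equation}\label{modes}
\|\phi\|_\rho^2=\sum_j\alpha_j^2\rho^{2\sigma_j},
\end{equation}
where the \textit{degrees} $\sigma_j$ form a discrete set that depends only on $W$. The following lemma is a version of Simon's three annulus lemma \cite{Si}.

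\begin{lemma}\label{balls}
If $\mu$ is not a degree, there is $\delta>0$ with the following property. Let $w_i$ solve $(E_{b_i,\kappa})$ in $B_1$, $i=1,2$, and let $\psi:=(w_1^\beta-w_2^\beta)/\beta$. Suppose that
\[
|w_i-W|,\ |b_1-1|,\ |q-q_0|\le\delta,\qquad(w_1+w_2)|b_1-b_2|\le\delta\|\psi\|_1.
\]
Then $\|\psi\|_{1/2}\ge2^{-\mu}\|\psi\|_1$ implies $\|\psi\|_{1/4}\ge2^{-\mu}\|\psi\|_{1/2}$.
\end{lemma}

\textbf{Proof.} Take counterexamples with $\delta\to0$. Caccioppoli's inequality for \eqref{diff} bounds $\psi/\|\psi\|_1$ in $H^1_{\rm loc}$, and its quotient by $w_1+w_2$ in $L^2_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}(B_1)$ to a Jacobi field $\phi\ne0$. The value of $\rho^{-2\mu}\|\phi\|_\rho^2$ at $\rho=1/2$ is at least as large as its values at $1/4$ and $1$. But by \eqref{modes} this quantity is strictly convex in $\log\rho$. \fin

Now let $(a_0,q_0,0)$ be a singular triple with unique blow-up $W$. Let $\cJ$ be spanned by finitely many homogeneous Jacobi fields that are $O(W^{\kappa-1})$ in $B_1$. Fix a number $\mu$ larger than their degrees, which is not itself a degree. For a smooth function $\dot a$, let $\psi_{\dot a}$ be the limit in Lemma \ref{lin} (ii) with $\dot\kappa=0$. We show that the fields in $\cJ$ can be produced by changing the weight away from the singular point.

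\begin{lemma}\label{pert}
For every small $r$ there is a linear space $\cA\subset\mathcal C_c^\infty(B_{3r}\setminus\overline{B_{2r}})$, with $\dim\cA=\dim\cJ$, such that
\begin{equation}\label{start}
\|\psi_{\dot a}\|_{r/2}>2^{-\mu}\|\psi_{\dot a}\|_r\quad\text{for all }\dot a\in\cA\setminus\{0\}.
\end{equation}
\end{lemma}

\textbf{Proof.} For $\phi\in\cJ$, solve $\cL\xi=0$ in $B_{4r}\cap\{v>0\}$, with the bounded data $(\phi/W^{\kappa-1})(x/r)$ on $\partial B_{4r}$. We do this by exhaustion, linearly in $\phi$. Since $\cL1\le0$, the solution is bounded independently of $r$.

As $r\to0$, $\xi(r\,\cdot)$ tends to $\phi/W^{\kappa-1}$ locally uniformly in $B_4\cap\{W>0\}$. Indeed, for any limit $\xi_0$, the function $W^{\kappa-1}\xi_0-\phi$ solves \eqref{jac} and vanishes on the boundary of that set. By \eqref{modes}, for small $r$ the function $v^c\xi$ satisfies the inequality in \eqref{start} whenever $\phi\neq0$.

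Fix such an $r$, and take $\chi\in\mathcal C_c^\infty(B_{3r})$ equal to $1$ near $\overline{B_{2r}}$. Interior estimates give $|\cL(\chi\xi)|\le Cv^{-1/2}$. Let $\Theta$ be smooth, with $\Theta=0$ on $[0,1]$ and $\Theta=1$ on $[2,\infty)$. Define
\[
\dot a:=-\frac1{2\kappa}\Theta(v/\eps)\,\cL(\chi\xi).
\]
By Lemma \ref{lin} (i),
\begin{equation}\label{loc}
|2\psi_{\dot a}-\chi v^c\xi|\le C\eps^{c+1/2}\|\phi\|_1\quad\text{on }\overline\Omega.
\end{equation}
For small $\eps$, the map $\phi\mapsto\dot a$ is thus injective, and its range satisfies \eqref{start}. \fin

We next compare two triples $(a,q,x)$ and $(a',q',x')$ near $(a_0,q_0,0)$, such that $w(x)=w'(x')=0$ and $a-a'\in\cA$. Given rotations $R,R'$ near the identity, set
\begin{gather*}
p:=\|a-a'\|_\infty,\qquad d:=|q-q'|+|x-x'|+|R-R'|,\\
w_1:=\frac{w(x+R\,\cdot)}{\sqrt{|a(x)|}},\qquad w_2:=\frac{w'(x'+R'\,\cdot)}{\sqrt{|a'(x')|}},\qquad\psi:=\frac{w_1^\beta-w_2^\beta}\beta,
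\end{gather*}
where $\beta$ and $\kappa$ correspond to $q$. By \eqref{exp}, $w_i$ solves an equation $(E_{b_i,\kappa})$. Let $P_2$ be the function $P$ of $w_2$, extended by zero to $\{w_2=0\}$. Since $a=a'$ in $B_{2r}$, we have $|b_1-b_2|\le Cd(\rho+|P_2|)$ in $B_\rho$, for $\rho\le r$. Hence $\Gamma(\rho):=\rho^{-1}\sup_{B_\rho}(w_1+w_2)|b_1-b_2|$ satisfies
\begin{equation}\label{source}
\Gamma(\rho)\le Cd,\qquad\text{and}\qquad\Gamma(\rho)\le Cd\rho\ \text{ if $w_1$ and $w_2$ satisfy \eqref{second}},
\end{equation}
where the second bound uses \eqref{P}.

\begin{lemma}\label{grow}
Let $\delta$ be as in Lemma \ref{balls}, and fix $r$ small. There is $\eps_2>0$ such that the following holds for triples close enough to $(a_0,q_0,0)$ and rotations close enough to the identity. Suppose that $|w_i-W|\le\delta\rho$ in $B_\rho$ for all $\rho\le r$, that $p>0$ and $d\le\eps_2p$, and that
\[
\Gamma(\rho)\le\eps_2\,p\,\rho^{\mu-\beta}\quad\text{for }\rho_1\le\rho\le r.
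\]
Then $\|\psi\|_\rho\ge\eps_2\,p\,\rho^\mu$ for $\rho_1\le\rho\le r$.
\end{lemma}

\textbf{Proof.} Let the triples tend to $(a_0,q_0,0)$, the rotations to the identity, and $d/p$ to $0$. By Lemmas \ref{basic} (i) and \ref{lin} (ii), a subsequence of $\psi/p$ converges uniformly to a positive multiple of some $\psi_{\dot a}$, with $\dot a\in\cA$ of norm one. So \eqref{start} gives $\|\psi\|_{r/2}\ge2^{-\mu}\|\psi\|_r\ge p/C$ under our hypotheses. If $\eps_2$ is small, Lemma \ref{balls} then applies successively at the scales $2^{-j}r\ge\rho_1$. \fin

\textbf{Proof of Theorem \ref{t1}:} We show in three steps that the weights violating (i) form a meagre set. The space of triples is separable and metrizable, so it suffices to work locally. We always take closed neighborhoods whose $(q,x)$ component is compact. Their closed subsets then have closed projections to $\cW$. Such a projection is nowhere dense if it meets every translate of some finite-dimensional space $\cA$ in a null set.

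\medskip
\textit{Step 1: cones of rank at least two.} For each such cone $W$ with exponent in $I_N$, Theorem \ref{t3} provides $\cJ$ with $\dim\cJ=N+2$ and $\mu<\beta$. Let $\delta(W)$ be given by Lemma \ref{balls}. Let $X_{ij}$ be the set of singular triples with $q\in I_N$ and $B_{2/j}(x)\subset\Omega$, whose blow-up $W$ has rank at least two and satisfies
\[
\delta(W)\ge\frac1i,\qquad\sup_{B_1}|w_{x,\rho}-W|\le\frac1{4i}\quad\text{for all }\rho\le\frac1j.
\]
By Lemma \ref{uniq}, these countably many sets contain all the triples under consideration.

Fix a point of $X_{ij}$, with blow-up $W$, and choose $r\le1/j$ and $\cA$ as in Lemma \ref{pert}. Let $Y$ be the closure of a small neighborhood of this point in $X_{ij}$. The triangle inequality, applied through the scale $1/j$, shows that $|w_{x,\rho}-W|\le\delta(W)$ in $B_1$ for all triples of $Y$ and all $\rho\le1/j$. We may also assume that $\mu<\beta$ on $Y$.

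Take two triples of $Y$ with $a-a'\in\cA$, and let $R=R'=I$. If $p>0$ and $d/p$ were small, then \eqref{source} and Lemma \ref{grow} would give $\|\psi\|_\rho\ge\eps_2p\rho^\mu$ for all $\rho\le r$. This is impossible, because $|\psi|\le C\rho^\beta$ in $B_\rho$. Hence
\[
\|a-a'\|_\infty\le C(|q-q'|+|x-x'|).
\]
So the projection of $Y$ meets each translate of $\cA$ in a Lipschitz image of a subset of $\R^{N+1}$. This is a null set, since $\dim\cA=N+2$.

\medskip
\textit{Step 2: degenerate flat points.} Let $W=|z|$, and let $\cJ$ consist of the model fields $|z|^\kappa\pi_\pm$ with $\pi_\pm$ of degree at most two. Each $\pi_\pm$ is determined by its trace on $\{z=0\}$, which is arbitrary. Thus $J:=\dim\cJ=N(N+1)$. Put $\sigma:=1/(14J)$. Choose $\mu\in(\beta_0+1,\beta_0+1+\sigma)$ that is not a degree, where $\beta_0$ corresponds to $q_0$. We work in a neighborhood where $|\beta-\beta_0|\le\sigma$ and Remark \ref{unif} applies.

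To each singular triple in this neighborhood we attach its normal $e$, a rotation $R$ that depends smoothly on $e$ and maps $e_N$ to $e$, and the forms $Q_\pm$. For two such triples with $a-a'\in\cA$, let $D:=d+|Q_+-Q_+'|+|Q_--Q_-'|$. We claim that, if the neighborhood is small,
\begin{equation}\label{holder}
p^{1+7\sigma}\le D.
\end{equation}
Suppose not, and put $\rho_1:=p^3$. By \eqref{source}, for small $p$ and $\rho_1\le\rho\le r$,
\[
\Gamma(\rho)\le Cp^{1+7\sigma}\rho\le\eps_2\,p\,\rho^{1+2\sigma}\le\eps_2\,p\,\rho^{\mu-\beta}.
\]
Lemma \ref{grow} gives $\rho_1^{-\beta-1}\|\psi\|_{\rho_1}\ge\eps_2p^{1+6\sigma}$. On the other hand, \eqref{second} and \eqref{form} give
\[
\rho_1^{-\beta-1}\|\psi\|_{\rho_1}\le C\big(D+\rho_1^{1/2}\big)\le C\big(p^{1+7\sigma}+p^{3/2}\big).
\]
These bounds are incompatible for small $p$, so \eqref{holder} holds.

The triples with $\det Q=0$ form a closed subset of the neighborhood, by \eqref{closed} and Remark \ref{unif}. Their data $(q,x,e,Q_+,Q_-)$ lie in a set of Hausdorff dimension
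\[
1+N+(N-1)+N(N-1)-1=J-1.
\]
By \eqref{holder}, the corresponding weights in any translate of $\cA$ form a set of dimension at most $(J-1)(1+7\sigma)<J$.

\medskip
\textit{Step 3: two flat points with the same exponent.} Apply Lemma \ref{pert} in disjoint balls around the two points, and let $\cA$ be the direct sum of the two spaces. By \eqref{loc}, the response to each summand can be made arbitrarily small near the other point. Then every $\dot a\in\cA\setminus\{0\}$ satisfies \eqref{start} at one of the two points at least. Hence Lemma \ref{grow} and the proof of \eqref{holder} apply at one of the points. So \eqref{holder} holds, with $D$ now summed over both. The points share the value of $q$, so their data lie in a manifold of dimension $2J-1$. Since $(2J-1)(1+7\sigma)<2J=\dim\cA$, we again obtain a null set.

\medskip
Let $\mathcal G$ be the complement in $\cW$ of the three meagre sets. It is dense by Baire's theorem, and (i) holds on it. Assertion (ii) follows from \eqref{closed}, (i) and Theorem \ref{t2} (ii). If $a>0$ on $\partial\Omega$, all dead cores lie in the compact set $\{a\le0\}\subset\Omega$, which gives the last assertion. \fin

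\textbf{Proof of Corollary \ref{cor}:} By Lemma \ref{basic} (ii), $\mathcal I$ is open. So $Z_{q_i}$ is a nonempty compact subset of $\Omega$. Its interior is empty, since otherwise \eqref{nd} would give $Z_q\ne\emptyset$ for some $q>q_i$. Hence all its points are singular, and by Theorem \ref{t1} it consists of one Morse point, say $0$. Theorem \ref{t2} (i), with $q_j=q_i$, shows that $Q\ge0$. Thus $Q$ is positive definite and $\Lambda_0=\{0\}$.

Let $q_j\to q_i^-$ and $x_j=(y_j,z_j)\in Z_{q_j}$. Then $x_j\to0$. Take $r_j:=|x_j|+(q_i-q_j)^{1/2}$. By \eqref{lim}, $z_j=O(r_j^2)$. Along a subsequence, $(y_j/r_j,z_j/r_j^2)$ tends to a point $(y,\zeta)\in\Lambda_t$ with $|y|+|t|^{1/2}=1$. This forces $t\ne0$. Consequently, the sets
\[
\big\{(y,\zeta):\big((q_i-q)^{1/2}y,\,(q_i-q)\zeta\big)\in Z_q\big\}
\]
stay bounded as $q\to q_i^-$, and they converge to the lens $\Lambda_{-1}$. The conclusion follows, with
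\[
A_1=\operatorname{diam}\{Q\le\omega_++\omega_-\},\qquad A_2=\int_{\R^{N-1}}(\omega_++\omega_--Q)^+\,dy.\quad\blacksquare
\]

\end{document}
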